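\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\cC{{\mathcal C}}
\def\bF{{\mathbb F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rl}{rl}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title[Essential dimension and resolvent length]
{Essential dimension and resolvent length of algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilbert's thirteenth problem asks whether an algebraic function of $m$
variables can be assembled from algebraic functions of fewer variables.
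We solve the version in which the numbers of variables are added along
nested calls.  For a very general algebraic function of $m$ variables and
degree at least $5^m$, every such expression contains a chain of nested
calls with at least $m$ variables in total.  This bound is optimal.
Rational operations and radicals are free, and the number and degrees of
the auxiliary functions are unrestricted.

The same holds for an explicit function, the $m$-fold nested Bring
radical.  We determine its essential dimension at every stage: after all
accessory irrationalities of length at most $s\le m$ have been adjoined,
it equals $m-s$.  In particular, this function can be written with $r$
layers of functions of $d$ variables if and only if $rd\ge m$.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $k$ is an algebraically closed field, $K/k$ is a field
extension, and $\Omega$ is an algebraic closure of $K$.  Subfields of
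$\Omega$ are assumed to contain $k$.  The algebraic closure in $\Omega$ of
a subfield $F$ is written $\overline F$.

\subsection{Background and motivation}

The essential dimension of a finite extension, introduced by Buhler and
Reichstein \cite{BR}, counts the parameters which remain after the best
Tschirnhaus transformation.  In the classical theory of equations one may
first adjoin \emph{accessory irrationalities}, and the count depends on
which of them are permitted; see \cite{FKW}.

For accessory extensions of degree prime to $p$ there are exact answers.
Karpenko and Merkurjev \cite{KM} express the essential $p$-dimension of a
finite $p$-group through its representations, and Yang \cite{Yang} does
the same for every finite $p$-gerbe.  These invariants do not survive the
irrationalities used by Klein and Hilbert, since radicals trivialize every
torsor under a finite $p$-group.

Hilbert's problem was formalized by Brauer \cite{Brauer} and by Arnold and
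Shimura \cite{AS}; see also \cite{FW,Reichstein}.  The \emph{resolvent
degree} of an algebraic function is the least $d$ for which it is a
superposition of rational operations and algebraic functions of at most
$d$ variables.  For the general polynomial of degree $n\ge5$, Reichstein
and Scavia \cite{RS} have proved the upper bound
$n-2-\lfloor\sqrt{n-2}\rfloor$.  No algebraic function is known to have
resolvent degree greater than one.  The lower bounds of Khovanskii
\cite{Khovanskii} and Abhyankar \cite{Abhyankar13} concern superpositions
without division.

\subsection{From resolvent degree to resolvent length}

Regard a superposition as a circuit.  Give weight $0$ to rational
operations and radicals, and weight $d$ to a gate which evaluates an
arbitrary algebraic function of $d$ variables.  The \emph{length} of the
circuit is the largest sum of weights along a directed path.  The
\emph{resolvent length} $\rl(y)$ of $y\in\Omega$ is the least length of a
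circuit which computes $y$ from elements of $K$.  The number of gates and
their degrees play no role.  The elements of resolvent length at most $s$
form a field $K_s$.

An algebraic function of $m$ variables is computed by one gate of weight
$m$, so its resolvent length is at most $m$.  The question is whether
superposition can always improve on this.

Our results allow more free gates than radicals.  Fix a class $\cC$ of
finite groups which contains the cyclic groups and is closed under
subgroups, quotients, and extensions.  We give weight $0$ to every equation
with Galois group in $\cC$, and to purely inseparable equations.  The
smallest choice of $\cC$ is the class of solvable groups.  The formal
definition is in Section~\ref{sec:length}.

\subsection{The main theorems}

Let $q\ge4$ be a power of a prime $p$.  We assume from now on that
\[
\PSL_2(q)\notin\cC .
\]
Put $f(Y)=Y^{q+1}+Y$.  For $K=k(x_1,\dots,x_m)$ with $m\ge1$, choose
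$y_0,\dots,y_m\in\Omega$ such that
\begin{equation}\label{eq:nested}
y_0=1,\qquad f(y_j)=x_jy_{j-1}\quad(1\le j\le m).
\end{equation}
When $q=4$, each step is a Bring radical, that is, a root of $Y^5+Y=t$.

\begin{theo}\label{thm:main}
Suppose that $\operatorname{char}(k)$ is $0$ or $p$.  Then $\rl(y_m)=m$.
More precisely,
\[
\ed_k\bigl(K_s(y_m)/K_s\bigr)=m-s
\qquad\text{for } 0\le s\le m.
\]
\end{theo}

One may take for $\cC$ the class of $p$-solvable groups.  All Galois
extensions of degree prime to $p$ are then free, and so are all equations
of degree less than $p$, in any number of variables and nested to any
depth.

\begin{theo}\label{thm:general}
Let $\Phi\in\mathbb C[x_1,\dots,x_m,Y]$ have total degree $n\ge(q+1)^m$,
and suppose that the coefficients of the monomials of degree at most $n$
are algebraically independent over $\mathbb Q$.  Then the algebraic
function $y(x_1,\dots,x_m)$ defined by $\Phi=0$ has resolvent length $m$.
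\end{theo}

Say that a circuit has \emph{type} $(d_1,\dots,d_r)$ if its gates of
positive weight can be arranged in $r$ successive layers, those of the
$i$th layer having at most $d_i$ variables.  A layer may contain any number
of gates, and free gates may be inserted anywhere.

\begin{coro}\label{cor:layers}
Under the hypothesis of Theorem~\ref{thm:main}, the function $y_m$ is
computed by a circuit of type $(d_1,\dots,d_r)$ if and only if
$d_1+\dots+d_r\ge m$.
\end{coro}

Thus, for each fixed $d$, every additional layer of functions of $d$
variables produces new algebraic functions.

These theorems do not prove that resolvent degree can exceed one, and that
problem remains open.  Indeed $y_m$ has resolvent degree one.  They show
that a reduction to fewer variables must in general be paid for in depth,
and for $y_m$ they determine the exact price.

The proof rests on a comparison between the fields $K_s$ and the
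corresponding fields over a residue field
(Theorem~\ref{thm:comparison}).  It implies that wild inertia cannot be
removed as long as it is moved by a part of the residue Galois group which
has not yet been removed.  In \eqref{eq:nested} this lets each level
protect the next one.

Several ingredients have earlier sources.  The use of solvable local
monodromy as an obstruction to superposition is due to Khovanskii and
Abhyankar \cite{Khovanskii,Abhyankar13}.  P\'al \cite{Pal} constructed
ramification which no solvable extension removes.  Bounding essential
dimension through inertia and residue fields goes back to \cite{BR}, and
passing to characteristic $p$ by a Gauss valuation is the method of
\cite{BRV}.  Trinomials with projective linear Galois groups were studied
by Abhyankar and Serre \cite{Abhyankar92}.

\subsection{Structure of the paper}

Section~\ref{sec:length} contains the definitions and the group theory.
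The comparison theorem is proved in Section~\ref{sec:valuations}.
Section~\ref{sec:trinomials} computes the monodromy and ramification of
\eqref{eq:nested}.  Theorem~\ref{thm:main} is proved in characteristic $p$
in Section~\ref{sec:charp}, and in characteristic zero in
Section~\ref{sec:char0}, which also contains the two applications.

\section{Essential dimension and resolvent length}\label{sec:length}

\subsection{Fields of definition}

A finite extension $L/E$ \emph{descends} to a subfield $F\subset E$ if
$L\simeq L_0\otimes_FE$ for some finite extension $L_0/F$.  The essential
dimension $\ed_k(L/E)$ is the least value of $\trdeg_kF$ for such $F$.

\begin{lemm}\label{lem:ed}
Let $K\subset E\subset\Omega$ with $E$ perfect, and let $y\in\Omega$.  Then
\[
\ed_k(E(y)/E)=\min\{\trdeg_kF:\ F\subset E,\ y\in E\overline F\}.
\]
\end{lemm}

\begin{proof}
If $E(y)/E$ descends to $F$, then $y\in E\overline F$.  Conversely, let
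$y\in E\overline F$.  Replacing $F$ by $E\cap\overline F$ does not change
its transcendence degree.  Now $F$ is perfect, and restriction identifies
the Galois groups of $E\overline F/E$ and $\overline F/F$.  Hence every
finite subextension of $E\overline F/E$ descends to $F$.
\end{proof}

\subsection{Profinite groups}

For a profinite group $P$, let $P^\sharp$ be the intersection of the open
normal subgroups whose quotients lie in $\cC$.  It is a characteristic
subgroup.  The closure properties of $\cC$ give the following standard
facts; see \cite[Section~3.4]{RZ}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group $P/P^\sharp$ is pro-$\cC$, and every continuous
homomorphism from $P^\sharp$ to a pro-$\cC$ group is trivial.  In
particular $(P^\sharp)^\sharp=P^\sharp$.
\item A continuous homomorphism $P\to Q$ maps $P^\sharp$ into $Q^\sharp$,
and onto $Q^\sharp$ if it is surjective.
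\end{enumerate}
Prosolvable groups are pro-$\cC$.

In this paper we call a finite group $W$ \emph{monolithic} if it has a
normal subgroup $B\simeq\PSL_2(q)^a$, with $a\ge1$, which is contained in
every nontrivial normal subgroup.  An example is $\PGL_2(q)$.  A
monolithic group has no nontrivial normal subgroup in $\cC$.

\begin{lemm}\label{lem:commutator}
Let $\rho:U\to W$ be a continuous surjection from a profinite group to a
monolithic group, and let $(V_i)$ be a family of closed normal subgroups of
$U$.  If $\rho(V_i)\ne1$ for every $i$, then
$\rho(\bigcap_iV_i)\supset B$.
\end{lemm}

\begin{proof}
Every $\rho(V_i)$ contains $B$.  If the images of two normal subgroups
$V,V'$ contain $B$, then
\[
\rho(V\cap V')\supset\rho([V,V'])\supset[B,B]=B.
\]
So the assertion holds for finite subfamilies.  For $b\in B$, the compact
sets $\rho^{-1}(b)\cap V_i$ therefore have the finite intersection
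property, and hence a common point.
\end{proof}

\subsection{The length filtration}

Let $K\subset E\subset\Omega$.  Write $E^{\cC}$ for the fixed field of
$\Aut(\Omega/E)^\sharp$.  This is the maximal pro-$\cC$ Galois extension of
the perfect closure of $E$.  For $d\ge1$, write $E\langle d\rangle$ for the
compositum of the fields $E\overline F$, where $F$ runs over the subfields
of $E$ with $\trdeg_kF\le d$.

\begin{defi}\label{def:length}
Put $K_0=K^{\cC}$ and, for $s\ge1$,
\[
K_s=\bigl(K_{s-1}\langle1\rangle\cdot K_{s-2}\langle2\rangle\cdots
K_0\langle s\rangle\bigr)^{\cC}.
\]
The \emph{resolvent length} $\rl(y)$ is the least $s$ with $y\in K_s$.
\end{defi}

A gate of weight $d$ with inputs in $K_{s-d}$ has its output in
$K_{s-d}\langle d\rangle$, and these outputs generate
$K_{s-d}\langle d\rangle$ over $K_{s-d}$.  By induction,
Definition~\ref{def:length} agrees with the description by circuits.

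The fields $K_0\subset K_1\subset\cdots$ are perfect and normal over $K$.
If $\trdeg_kK=m\ge1$, then $K_m=\Omega$.  Put $U_s=\Aut(\Omega/K_s)$.  This
is a closed normal subgroup of $\Aut(\Omega/K)$ with $U_s^\sharp=U_s$.  We
have $U_0=\Aut(\Omega/K)^\sharp$ and
\begin{equation}\label{eq:Us}
U_s=\Bigl(\,\bigcap_{d=1}^s
\Aut\bigl(\Omega/K_{s-d}\langle d\rangle\bigr)\Bigr)^\sharp
\qquad(s\ge1).
\end{equation}

\section{The comparison theorem}\label{sec:valuations}

\subsection{Valuations}

Let $v$ be a valuation of $\Omega$, not necessarily trivial on $k$.  Denote
the residue field of a subfield $E$ by $Ev$.  Then $kv$ is algebraically
closed, and $\Omega v$ is an algebraic closure of $Kv$.  Let
$D\subset\Aut(\Omega/K)$ be the stabilizer of the valuation ring.  We use
two standard facts \cite[Sections~3.4, 5.2 and~5.3]{EP}.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item The reduction map $\pi:D\to\Aut(\Omega v/Kv)$ is continuous and
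surjective.  Its kernel, the inertia group $I$, is prosolvable.  The same
holds for $\overline F/F$ in place of $\Omega/K$, for any subfield $F$.
\item For any subfield $F$ of finite transcendence degree over $k$, we have
$\trdeg_{kv}Fv\le\trdeg_kF$.  The inequality is strict if $v$ is trivial on
$k$ and nontrivial on $F$.
\end{enumerate}

Apply Definition~\ref{def:length} to $Kv/kv$.  This gives fields $(Kv)_s$
and groups $\overline U_s=\Aut(\Omega v/(Kv)_s)$.  Put
\[
P_s=\bigl(\pi^{-1}\overline U_s\bigr)^\sharp .
\]
The groups $P_s$ are normal in $D$ and decrease with $s$.  They satisfy
$P_s^\sharp=P_s$ and $\pi(P_s)=\overline U_s$.

\subsection{Comparison of the two filtrations}

\begin{theo}\label{thm:comparison}
For every $s\ge0$,
\[
P_s\subset U_s
\qquad\text{and}\qquad
K_sv\subset(Kv)_s .
\]
\end{theo}

\begin{proof}
The first inclusion implies the second.  Indeed, if $P_s$ fixes $K_s$, then
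$\pi(P_s)=\overline U_s$ fixes $K_sv$, and the fixed field of
$\overline U_s$ is the perfect field $(Kv)_s$.

We prove the first inclusion by induction.  For $s=0$ it follows from
$P_0=P_0^\sharp$.  Let $s\ge1$.  By \eqref{eq:Us} and the equality
$P_s=P_s^\sharp$, it is enough to show that $P_s$ fixes
$K_{s-d}\langle d\rangle$ for $1\le d\le s$.  It fixes $K_{s-d}$, because
$P_s\subset P_{s-d}\subset U_{s-d}$.

Let $F\subset K_{s-d}$ satisfy $\trdeg_kF\le d$.  By induction
$Fv\subset(Kv)_{s-d}$, and by (V2) we have $\trdeg_{kv}Fv\le d$.  Since
$\overline Fv$ is algebraic over $Fv$,
\[
\overline Fv\subset(Kv)_{s-d}\langle d\rangle\subset(Kv)_s .
\]
Thus $P_s$ acts trivially on $\overline Fv$.  Its image in
$\Aut(\overline F/F)$ therefore lies in an inertia group, which is
pro-$\cC$ by (V1).  As $P_s=P_s^\sharp$, this image is trivial.  So $P_s$
fixes $\overline F$, as required.
\end{proof}

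Since $P_s$ and $I$ are both normal in $D$, we obtain
\begin{equation}\label{eq:survival}
[P_s,I]\subset U_s\cap I .
\end{equation}
This is our source of inertia over $K_s$.

\subsection{Reduction of fields of definition}

\begin{lemm}\label{lem:reduction}
Let $F\subset K_s$, and let $y\in K_s\overline F$ satisfy $v(y)\ge0$.
Denote its residue by $\bar y$.  Suppose that the permutation group induced
by $\overline U_s$ on the orbit of $\bar y$ is monolithic.  Then
\[
Fv\subset(Kv)_s
\qquad\text{and}\qquad
\bar y\in(Kv)_s\,\overline{Fv}.
\]
\end{lemm}

\begin{proof}
The first inclusion is contained in Theorem~\ref{thm:comparison}.  By the
same theorem $P_s$ fixes $K_s$, so it acts on $\overline F$ and on
$\overline Fv=\overline{Fv}$.  Let $Q_0\subset Q$ be the kernels of these
two actions.  They are normal in $P_s$, and $Q/Q_0$ is prosolvable by (V1).

The group $Q_0$ fixes $K_s\overline F$, which contains the $P_s$-orbit of
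$y$.  As $\pi(P_s)=\overline U_s$, it follows that $Q_0$ acts trivially on
the $\overline U_s$-orbit of $\bar y$.  Hence $Q$ induces on this orbit a
solvable normal subgroup of a monolithic group, and such a subgroup is
trivial.  Thus $\bar y$ is fixed by
\[
\pi(Q)=\Aut\bigl(\Omega v/(Kv)_s\,\overline{Fv}\bigr).
\]
The field $(Kv)_s\,\overline{Fv}$ is perfect, so it contains $\bar y$.
\end{proof}

\section{Nested trinomials}\label{sec:trinomials}

In this section $\operatorname{char}(k)=p$, so that $f(Y)=Y(Y+1)^q$.

\subsection{One trinomial}

Let $t\ne0$.  Since $f'(Y)=(Y+1)^q$, the equation $f(Y)=t$ has $q+1$
distinct roots.  They satisfy $Y^q=(t-Y)/Y$.  The right-hand side is a
M\"obius transformation, so the cross-ratio of four distinct roots equals
its own $q$th power.  Sending three roots to $0,1,\infty$ therefore
identifies the set of roots with $\mathbb P^1(\bF_q)$.  The permutations of
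the roots which preserve cross-ratios form a copy of $\PGL_2(q)$.

\begin{lemm}\label{lem:local}
Let $\kappa$ be algebraically closed of characteristic $p$, and let
$z\in\kappa^\times$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The splitting field $M_z$ of $f(Y)-zx$ over $\kappa((x))$ has degree
$q(q-1)$.  If $z\ne z'$, then $M_z\ne M_{z'}$.
\item The Galois group of $f(Y)-zx$ over $\kappa(x)$ is $\PGL_2(q)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Hensel's lemma gives a root $r=zx+O(x^2)$ in $\kappa[[x]]$.  The other
roots are the elements $r+1/T$ with
\[
(1+r^q)T^q+rT+1=0.
\]
Put $E=\kappa((\xi))$, where $\xi^{q-1}=x$.  Choose $\lambda\in E$ with
$\lambda^{q-1}=-r/(1+r^q)$.  Then $\lambda=c\xi(1+O(x))$, where
$c\in\kappa$ and $c^{q-1}=-z$.  The substitution $T=\lambda S$ gives
\begin{equation}\label{eq:AS}
S^q-S=-\lambda^{-q}(1+r^q)^{-1}.
\end{equation}
The uniformizer $\lambda$ of $E$ is a difference of two values of $T$.
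Hence $E\subset M_z$ and $M_z=E(S)$.

Every element of $\xi\kappa[[\xi]]$ has the form $h^q-h$ with $h\in E$, and
so does $\lambda^{-q}-\lambda^{-1}$.  Modulo such elements, and because
$q>2$, the right-hand side of \eqref{eq:AS} is congruent successively to
$-\lambda^{-q}$, to $-\lambda^{-1}$, and to $-(c\xi)^{-1}$.  After
translating $S$ by an element of $E$, we may assume that
$S^q-S=-(c\xi)^{-1}$.  In particular $M_z/E$ is totally ramified of degree
$q$.

For $a\in\bF_q$, the element $R=aS+(aS)^p+\dots+(aS)^{q/p}$ satisfies
$R^p-R=-a(c\xi)^{-1}$.  The group $\kappa\xi^{-1}$ injects into
$E/\{h^p-h:h\in E\}$, since $h^p-h$ cannot have a simple pole.  So $M_z/E$
corresponds under Artin--Schreier theory to the subgroup
$\bF_qc^{-1}\xi^{-1}$, which has order $q$.  Thus $M_z$ determines
$\bF_q^\times c$, and therefore $z=-c^{q-1}$.

(ii) The Galois group preserves cross-ratios.  It is transitive, because
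$f(Y)-zx$ is irreducible.  By (i), the stabilizer of a root has order at
least $q(q-1)$.  The group therefore has order at least
$(q+1)q(q-1)=|\PGL_2(q)|$.
\end{proof}

\subsection{The tree of roots}

Let $K=k(x_1,\dots,x_m)$.  Put $R_0=\{1\}$.  The \emph{children} of
$z\in R_{j-1}$ are the roots of $f(Y)=x_jz$, and $R_j$ is the set of all
children of elements of $R_{j-1}$.  All these elements are nonzero, and a
child $y$ determines its parent $f(y)/x_j$.  We obtain a rooted tree on
which $\Aut(\Omega/K)$ acts, and $y_0,\dots,y_m$ is a path in it.  Note that
\begin{equation}\label{eq:easy}
y_i\in K(y_j)\quad(i\le j),
\qquad\qquad y_j\in K_j .
\end{equation}
The second assertion follows by induction, since $y_j$ is algebraic over
$k(x_jy_{j-1})$.

Let $W_j$ be the permutation group induced by $\Aut(\Omega/K)$ on $R_j$.
For $z\in R_{j-1}$, let $S_z\simeq\PSL_2(q)$ be the derived subgroup of the
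group of permutations of the children of $z$ which preserve cross-ratios.
Put $B_j=\prod_{z\in R_{j-1}}S_z$.  This group of permutations of $R_j$ is
normalized by $W_j$.

\begin{lemm}\label{lem:base}
For $1\le j\le m$, the group $W_j$ contains $B_j$.
\end{lemm}

\begin{proof}
Let $\kappa$ be the algebraic closure of $k(x_i:i\ne j)$ in $\Omega$.  The
group $\Aut(\Omega/\kappa(x_j))$ fixes $R_{j-1}$.  By
Lemma~\ref{lem:local}(ii), it acts on the children of each $z\in R_{j-1}$
through a surjection $\rho_z$ onto $\PGL_2(q)$.  The kernels $N_z$ have the
same index, and they are pairwise distinct by Lemma~\ref{lem:local}(i).
So $\rho_z(N_{z'})\ne1$ for $z'\ne z$.  Lemma~\ref{lem:commutator} shows
that $\rho_z(\bigcap_{z'\ne z}N_{z'})$ contains $S_z$.  Hence
$S_z\subset W_j$ for every $z$.
\end{proof}

\begin{prop}\label{prop:monolithic}
Let $0\le s<j\le m$.  Let $U$ be a closed normal subgroup of
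$\Aut(\Omega/K)$ which fixes $y_s$ and does not fix $y_{s+1}$.  Then the
$U$-orbit of $y_j$ consists of all descendants of $y_s$ in $R_j$, and $U$
induces a monolithic group on this orbit.
\end{prop}

\begin{proof}
Assume first that the image of $U$ in $W_i$ contains $B_i$ for every $i$
with $s<i\le j$.  Since $S_z$ is transitive on the children of $z$,
induction on $i$ shows that $U$ is transitive on the descendants of $y_s$
in $R_i$.  Let $W$ be the group induced on the descendants in $R_j$.  It
contains as a normal subgroup the product $B$ of the groups $S_z$, where
$z$ runs over the parents of these descendants.

A permutation which centralizes $S_z$ preserves the set of children of $z$.
It fixes each of them, because $S_z$ is doubly transitive on at least five
points.  So $B$ has trivial centralizer in $W$.  If $N$ is a nontrivial
normal subgroup of $W$, then $1\ne[N,B]\subset N\cap B$.  Being normal in a
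product of nonabelian simple groups, $N\cap B$ contains one of the factors.
The factors are permuted transitively by $W$, so $N\supset B$.  Thus $W$ is
monolithic.

By Lemma~\ref{lem:base}, this argument applies to $\Aut(\Omega/K)$ with
$s=0$.  It shows that every nontrivial normal subgroup of $W_i$ contains
$B_i$.  Now let $U$ be as in the statement.  By \eqref{eq:easy}, it does
not fix $y_i$ for any $i>s$.  Its image in $W_i$ is therefore a nontrivial
normal subgroup, and the initial assumption holds.
\end{proof}

\section{The main theorem in characteristic \texorpdfstring{$p$}{p}}
\label{sec:charp}

\begin{theo}\label{thm:charp}
Let $\operatorname{char}(k)=p$ and $K=k(x_1,\dots,x_m)$.  For $0\le s<m$
the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $y_{s+1}\notin K_s$.
\item If $F\subset K_s$ and $y_m\in K_s\overline F$, then
$\trdeg_kF\ge m-s$.
\end{enumerate}
\end{theo}

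\begin{proof}
For $s=m-1$, assertion (b) follows from (a), since $k$ is the only subfield
of transcendence degree zero.  We use induction on $m$.  If $m=1$, the
group $U_0$ induces $\PGL_2(q)^\sharp=\PSL_2(q)$ on $R_1$, so
$y_1\notin K_0$.

Let $m\ge2$.  Put $K'=k(x_1,\dots,x_{m-1})$ and $\kappa=\overline{K'}$.
Extend the $x_m$-adic valuation of $\kappa(x_m)$ to a valuation $v$ of
$\Omega$, and use the notation of Section~\ref{sec:valuations}.  The
residue map identifies $\kappa$ with $\Omega v$ and $K'$ with $Kv$.  Under
this identification $\pi$ is restriction to $\kappa$, and each of
$y_0,\dots,y_{m-1}$ is its own residue.

In Steps 1--3 we assume that $s\le m-2$.

\smallskip
\emph{Step 1: assertion \textup{(a)}.}
If $y_{s+1}$ belonged to $K_s$, it would belong to $K'_s$ by
Theorem~\ref{thm:comparison}.  The induction hypothesis excludes this.
Together with \eqref{eq:easy}, this shows that
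Proposition~\ref{prop:monolithic} applies to $U_s$ over $K$ and to
$\overline U_s$ over $K'$.

\smallskip
\emph{Step 2: if $F\subset K_s$ and $y_m\in K_s\overline F$, then $v$ is
nontrivial on $F$.}
The inertia group $I$ is the decomposition group of $v$ over $\kappa(x_m)$,
so it is the absolute Galois group of $\kappa((x_m))$.  For
$z\in\kappa^\times$, let $I_z$ be the kernel of its action on the roots of
$f(Y)=x_mz$.  By Lemma~\ref{lem:local}(i), the groups $I_z$ are pairwise
distinct and have the same finite index in $I$.  For $g\in D$ we have
$gI_zg^{-1}=I_{g(z)}$.

Take $z=y_{m-1}$.  It is not fixed by $\overline U_s=\pi(P_s)$, so there is
$g\in P_s$ with $g(z)\ne z$.  Then $gI_zg^{-1}\not\subset I_z$.  Choose
$\tau\in I_z$ with $g\tau g^{-1}\notin I_z$, and put
\[
\sigma=g\tau g^{-1}\tau^{-1}.
\]
By \eqref{eq:survival} we have $\sigma\in U_s\cap I$.  Moreover
$\sigma\notin I_z$, so $\sigma$ moves a child of $y_{m-1}$.

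By Proposition~\ref{prop:monolithic}, all children of $y_{m-1}$ are
conjugate to $y_m$ over $K_s$.  They therefore lie in the normal extension
$K_s\overline F$.  Since $\sigma$ fixes $K_s$, it must move some
$a\in\overline F$.  If $v$ were trivial on $F$, it would be trivial on
$\overline F$.  As $\sigma\in I$, the nonzero element $\sigma(a)-a$ of
$\overline F$ would then have positive valuation, a contradiction.

\smallskip
\emph{Step 3: assertion \textup{(b)}.}
Let $F$ be as in Step~2.  By \eqref{eq:easy}, the field $K_s\overline F$
contains $y_{m-1}$.  Proposition~\ref{prop:monolithic} over $K'$ allows us
to apply Lemma~\ref{lem:reduction} to this element.  We obtain
$Fv\subset K'_s$ and $y_{m-1}\in K'_s\,\overline{Fv}$.  By induction,
$\trdeg_kFv\ge m-1-s$.  Step~2 and (V2) now give $\trdeg_kF\ge m-s$.

\smallskip
\emph{Step 4: the case $s=m-1$.}
Suppose that $y_m\in K_{m-1}$.  For $1\le d\le m-1$ put
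\[
V_d=\Aut\bigl(\Omega/K_{m-1-d}\langle d\rangle\bigr).
\]
These subgroups are normal in $\Aut(\Omega/K)$.  Since $K_{m-1}/K$ is
normal, $U_{m-1}$ has trivial image in the monolithic group $W_m$.  By
\eqref{eq:Us}, the image of $\bigcap_dV_d$ lies in $\cC$, so it does not
contain $B_m$.  By Lemma~\ref{lem:commutator}, one of the groups $V_d$ acts
trivially on $R_m$.

Fix such a $d$ and put $s=m-1-d\le m-2$.  Then $V_d$ is the intersection of
the normal subgroups $\Aut(\Omega/K_s\overline F)$ of $U_s$, where
$F\subset K_s$ and $\trdeg_kF\le d$.  By Step~1, the group $U_s$ induces a
monolithic group on the orbit of $y_m$.  A second application of
Lemma~\ref{lem:commutator} gives a single such $F$ for which
$\Aut(\Omega/K_s\overline F)$ fixes $y_m$.  Thus $y_m\in K_s\overline F$.
But Step~3 gives $\trdeg_kF\ge m-s=d+1$, a contradiction.
\end{proof}

\section{Characteristic zero and applications}\label{sec:char0}

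\subsection{Reduction modulo \texorpdfstring{$p$}{p}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s=m$ the equality follows from $y_m\in K_m$.  Let $s<m$.  The element
$y_m$ is algebraic over
\[
k(x_{s+1}y_s,\ x_{s+2},\dots,x_m)\subset K_s .
\]
By Lemma~\ref{lem:ed}, the essential dimension is at most $m-s$.  In
characteristic $p$, the reverse inequality is Theorem~\ref{thm:charp}(b).

Suppose that $\operatorname{char}(k)=0$.  Extend the $p$-adic valuation of
$\mathbb Q$ to $k$, then to $K$ as the Gauss valuation in $x_1,\dots,x_m$,
and finally to a valuation $v$ of $\Omega$.  The field $kv$ has
characteristic $p$, and $Kv=kv(\bar x_1,\dots,\bar x_m)$ is purely
transcendental of degree $m$ over it.  Since $f$ is monic, the $y_j$ are
integral.  Their residues satisfy \eqref{eq:nested} over $Kv$.

By \eqref{eq:easy}, Theorem~\ref{thm:charp}(a), and
Proposition~\ref{prop:monolithic}, the group $\overline U_s$ induces a
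monolithic group on the orbit of $\bar y_m$.  Let $F\subset K_s$ satisfy
$y_m\in K_s\overline F$.  Lemma~\ref{lem:reduction} gives
$Fv\subset(Kv)_s$ and $\bar y_m\in(Kv)_s\,\overline{Fv}$.  By (V2) and
Theorem~\ref{thm:charp}(b),
\[
\trdeg_kF\ge\trdeg_{kv}Fv\ge m-s .
\]
This proves the formula for the essential dimension.  Its case $s=m-1$
shows that $y_m\notin K_{m-1}$, so $\rl(y_m)=m$.
\end{proof}

\subsection{Layers}

\begin{proof}[Proof of Corollary~\ref{cor:layers}]
A circuit of type $(d_1,\dots,d_r)$ has length at most $d_1+\dots+d_r$.
The condition is therefore necessary by Theorem~\ref{thm:main}.
Conversely, for $a+d\le m$ the element $y_{a+d}$ is an algebraic function
of the $d$ quantities $x_{a+1}y_a,x_{a+2},\dots,x_{a+d}$.  So one gate in
the $i$th layer advances $d_i$ steps along \eqref{eq:nested}.
\end{proof}

\subsection{Very general algebraic functions}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
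Put $K=\mathbb C(x_1,\dots,x_m)$.  Since $K_m=\Omega$, only the lower bound
needs proof.  Define polynomials in $\bF_p[x_1,\dots,x_m,Y]$ by
\[
a_m=Y,\quad b_m=1,\qquad
a_{j-1}=a_j^{q+1}+a_jb_j^q,\quad b_{j-1}=x_jb_j^{q+1}.
\]
By descending induction, $a_j$ has total degree $(q+1)^{m-j}$ and is monic
of that degree in $Y$, while $b_j$ has smaller total degree and does not
involve $Y$.  For a solution of \eqref{eq:nested} in characteristic $p$,
substituting $Y=y_m$ in $a_j/b_j$ gives $y_j$.  Hence $\Psi=a_0-b_0$ has
total degree $(q+1)^m\le n$, is monic in $Y$, and vanishes at $y_m$.

The coefficients of $\Phi$ generate a polynomial ring over $\mathbb Z$.
Map this ring to $\bF_p$ by sending them to the corresponding coefficients
of $\Psi$.  By Chevalley's extension theorem \cite[Section~3.1]{EP}, there
is a valuation of $\mathbb C$ whose residue map induces this homomorphism.
Extend it to $K$ as the Gauss valuation, and then to a valuation $v$ of
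$\Omega$.  The reduction of $\Phi$ is $\Psi$.

Write $\Phi=c\prod_i(\alpha_iY-\beta_i)$ over $\Omega$, with
$\min(v(\alpha_i),v(\beta_i))=0$ for every $i$.  Gauss's lemma gives
$v(c)=0$.  So every root of $\Psi$ is the residue of an integral root of
$\Phi$.  In particular this holds for the nested function
$\bar y_m\in\Omega v$.

Suppose that $y\in K_s$.  The polynomial $\Phi$ is generic, hence
irreducible over $K$, and $K_s/K$ is normal.  So all roots of $\Phi$ lie in
$K_s$.  Theorem~\ref{thm:comparison} gives $\bar y_m\in(Kv)_s$, and
Theorem~\ref{thm:main} gives $s\ge m$.
\end{proof}

\end{document}
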